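\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\eps}{\varepsilon}

\title{The Critical Diffusion Exponent of the Fully Parabolic\\
Chemotaxis--May--Nowak System in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fully parabolic chemotaxis--May--Nowak system with cell
diffusivity $(1+u)^{m-1}$ in a smooth bounded domain of $\R^n$, $n\ge5$. Let
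$m_*=\frac18\bigl(n+6+\sqrt{(n-2)^2+32}\,\bigr)$. For $3/2<m<m_*$, we construct
solutions that blow up in finite time, in every domain and with any prescribed
initial mass. For $m>m_*$ and $n\le9$, we prove that all solutions are global
and bounded. For $n\ge10$, boundedness is proved for radial solutions when
$m>m_*$, and for all solutions when $m\ge(n+3)/4$.
\end{abstract}

\section{Introduction and main results}

The May--Nowak equations \cite{NB,NM} are a basic model for the spread of a
virus inside a host. A spatial version, in which healthy cells are attracted by
infected ones, was proposed by Stancevic et al.\ \cite{Stancevic} and analysed
in \cite{BPTW,TW21}. Density-dependent diffusion was added by Wang and Wang
\cite{WW}. This paper deals with the resulting fully parabolic system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
 u_t&=\nabla\!\cdot\!\bigl((1+u)^{m-1}\nabla u\bigr)
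      -\chi\nabla\!\cdot(u\nabla v)-u-uw+\varphi, &&x\in\Om,\ t>0,\\
 v_t&=\Delta v-v+uw, &&x\in\Om,\ t>0,\\
 w_t&=\Delta w-w+v, &&x\in\Om,\ t>0,\\
 \partial_\nu u&=\partial_\nu v=\partial_\nu w=0, &&x\in\partial\Om,\ t>0,\\
 (u&,v,w)(x,0)=(u_0,v_0,w_0)(x), &&x\in\Om,
\end{aligned}
\right.
\end{equation}
where $\Om\subset\R^n$ is a smooth bounded domain and $\chi>0$. The unknowns
$u$, $v$ and $w$ stand for healthy cells, infected cells and free virus.

Wang and Wang \cite{WW} asked which value of $m$ separates boundedness from
blow-up, and whether it equals the critical exponent $2-2/n$ of the quasilinear
Keller--Segel system \cite{TW12,CS}. They also pointed out that the absence of
a Lyapunov functional makes blow-up in \eqref{sys} hard to detect. The blow-up
results of \cite{TW21,WW,BLL} concern the simplified system in which $v_t$ is
replaced by $0$, and they require $m\le2-2/n$. For that system, Bai, Li and Liu
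\cite{BLL} showed that $4/3$ is critical when $n=3$, and obtained blow-up for
$0<m\le2-2/n$ when $n\ge4$. They also proved boundedness in \eqref{sys} for
$n=3$ and $m>4/3$. For $n\ge5$, boundedness in \eqref{sys} was proved in
\cite{WW} when $m>1+n/2-2/n$. The best condition in the literature is
$m>1+n/4$, due to Bai, Li, Liu and Luo \cite{BLLL}.

We show that, for $n\ge5$, the threshold is neither $2-2/n$ nor $1+n/4$. The
relevant number is
\begin{equation}\label{mstar}
 m_*=m_*(n):=\frac{n+6+\sqrt{(n-2)^2+32}}{8},
\end{equation}
which satisfies $\max\{2,\frac{n+2}4\}<m_*<1+\frac n4$.

As in \cite{BLL}, we assume throughout that
\begin{equation}\label{source-ass}
 \varphi\text{ is H\"older continuous on }\overline\Om\times[0,\infty),
 \qquad 0\le\varphi\le\varphi_*,
\end{equation}
with a constant $\varphi_*$, and we consider initial data such that
\begin{equation}\label{data-ass}
 \begin{gathered}
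 0\le u_0,v_0,w_0\in W^{2,\infty}(\Om),\qquad u_0\not\equiv0,\quad w_0\not\equiv0,\\
 \partial_\nu u_0=\partial_\nu v_0=\partial_\nu w_0=0\quad\text{on }\partial\Om.
 \end{gathered}
\end{equation}
The maximal existence time of the classical solution is denoted by $\Tmax$. We
prove two theorems.

\begin{theorem}\label{thm:bounded}
Let $n\ge5$ and $m>m_*$, and let the initial data satisfy \eqref{data-ass}.
Assume one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n\le9$;
\item $n\ge10$ and $m\ge(n+3)/4$;
\item $\Om$ is a ball centred at the origin, and $\varphi,u_0,v_0,w_0$ are radial in $x$.
\end{enumerate}
Then $\Tmax=\infty$ and
\[
 \sup_{t>0}\Bigl(\|u(\cdot,t)\|_{L^\infty(\Om)}
 +\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}+\|w(\cdot,t)\|_{L^\infty(\Om)}\Bigr)<\infty.
\]
\end{theorem}

\begin{theorem}\label{thm:blowup}
Let $n\ge5$ and $3/2<m<m_*$. For every $x_0\in\Om$ and every $\mu>0$, there are
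initial data satisfying \eqref{data-ass} and $\int_\Om u_0=\mu$ such that
$\Tmax<\infty$, the solution is bounded outside each neighbourhood of $x_0$, and
\[
 \lim_{t\nearrow\Tmax}(\Tmax-t)^2\,u(x_0,t)=(2m-2)(2m-3).
\]
If $\Om$ is a ball centred at $x_0$ and $\varphi$ is radial, the data can be
taken radial.
\end{theorem}

Thus $m_*$ is the critical exponent of \eqref{sys} in every smooth bounded
domain of dimension $5\le n\le9$, and it is the critical exponent for radial
solutions in every dimension $n\ge5$. The first values, to three decimals, are
\[
\begin{array}{c|ccccc}
 n&5&6&7&8&9\\ \hline
 2-2/n&1.6&1.667&1.714&1.75&1.778\\
 m_*&2.175&2.366&2.569&2.781&3\\
 1+n/4&2.25&2.5&2.75&3&3.25
\end{array}
\]

\begin{remark}
The following heuristic explains \eqref{mstar} and guides both proofs. Put
$k=m-1$. At high densities the healthy cells move much faster than the other
components, so they stay near the equilibrium $u\approx(k\chi v)^{1/k}$. With
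this substitution, the last two equations of \eqref{sys} form a superlinear
system. Its singularities have the size $u\sim r^{-4}$, $v\sim r^{-4k}$ at
distance $r$, and they consume a mass $\tau^{(n-4k)/2}$ of healthy cells during
the last $\tau$ units of time. In the time $\tau=r^{4k+2}$, only the cells within
distance $r$ can reach the singularity, and their mass is $r^{n-4}$. Supply
exceeds demand exactly when $(2k+1)(n-4k)>n-4$, that is, when $m<m_*$.
\end{remark}

\begin{remark}
We do not decide the case $m=m_*$. For nonradial solutions in dimensions
$n\ge10$, the interval $m_*<m<(n+3)/4$, whose length is less than $1/4$, also
remains open. The theorems make no claim about $n\le4$ or about the simplified
system.
\end{remark}

Section~\ref{sec:prelim} fixes the notation and lists the standard facts that
we need. In Section~\ref{sec:bounded}, we prove Theorem~\ref{thm:bounded} by
improving, step by step, the H\"older continuity in time of the total number of
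infections. In Section~\ref{sec:blowup}, we prove Theorem~\ref{thm:blowup} by
constructing a solution with an explicit blow-up profile.

\section{Preliminaries}\label{sec:prelim}

We write
\[
 k=m-1,\qquad d=n-4k,\qquad D(s)=(1+s)^k,\qquad B_r=B_r(0).
\]
The number $m_*-1$ is the positive root of $4k^2-(n-2)k-2$. Hence, for $k>0$,
\begin{equation}\label{equiv}
 m>m_*\iff kd<2(k-1)\iff(2k+1)d<n-4,
\end{equation}
and the same equivalences hold with all three inequalities reversed.

For the local theory, see \cite[Lemma~1.1]{WW} and \cite[Lemma~2.1]{BLL}.

\begin{lemma}\label{lem:local}
Under \eqref{source-ass} and \eqref{data-ass}, problem \eqref{sys} has a unique
maximal classical solution. Its components belong to
$C^0(\overline\Om\times[0,\Tmax))\cap C^{2,1}(\overline\Om\times(0,\Tmax))$ and
are positive for $t>0$. If $\Tmax<\infty$, then $u+w$ is unbounded on
$\Om\times(0,\Tmax)$.
\end{lemma}

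By uniqueness, radial symmetry is preserved. The next bounds are also known
\cite{WW,BLLL}.

\begin{lemma}\label{lem:mass}
There is $C>0$ such that, for all $t\in(0,\Tmax)$,
\[
 \int_\Om(u+v+w)(\cdot,t)+\int_{(t-2)_+}^t\int_\Om uw\le C.
\]
\end{lemma}

\begin{proof}
We have $\frac{\mathrm d}{\mathrm dt}\int(u+v)+\int(u+v)\le\varphi_*|\Om|$ and
$\frac{\mathrm d}{\mathrm dt}\int w+\int w=\int v$, which bounds the first
term. For the second, integrate the $u$ equation over $\Om\times((t-2)_+,t)$.
\end{proof}

We use the Gaussian bounds for the Neumann heat kernel; see \cite{Mora}.

\begin{lemma}\label{lem:kernel}
The Neumann heat kernel $\mathcal G$ of $\Om$ satisfies
\[
 \mathcal G(x,y,t)+\sqrt t\,|\nabla_x\mathcal G(x,y,t)|\le Ct^{-n/2}e^{-c|x-y|^2/t}
 \qquad(0<t\le1),
\]
and $\mathcal G+|\nabla_x\mathcal G|\le C$ for $t\ge1$.
\end{lemma}

We also need the local H\"older and gradient estimates for linear equations;
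see \cite[Chapters~III and~IV]{LSU} and \cite[Chapters~VI and~VII]{Lieberman}.

\begin{lemma}\label{lem:linear}
Let $O'\subset O$ be either two concentric balls of different radii, or the
sets $\Om\setminus\overline{B_{2r}}\subset\Om\setminus\overline{B_r}$ with
$\overline{B_{2r}}\subset\Om$. Suppose that
\[
 z_t=\nabla\cdot(a\nabla z+F)+f\quad\text{in }O\times(0,t_1],\qquad
 \Lambda^{-1}\le a\le\Lambda,\qquad|z|+|F|+|f|\le M,
\]
where $t_1\le1$, and where the flux through $\partial\Om$ vanishes in the second
case. Assume either that $t_1=1$ and $J=[\frac12,1]$, or that
$\|z(\cdot,0)\|_{W^{1,\infty}(O)}\le M$ and $J=[0,t_1]$. Then
\[
 \|z\|_{C^{\gamma,\gamma/2}(O'\times J)}\le CM,
\]
where $C$ and $\gamma\in(0,1)$ depend only on $\Lambda$, $O$ and $O'$. If
$a\equiv1$ and $F\equiv0$, then also $|\nabla z|\le CM$ on $O'\times J$,
provided that, when $J=[0,t_1]$, we have $\|z(\cdot,0)\|_{W^{2,\infty}(O)}\le M$ and
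$z(\cdot,0)$ satisfies the boundary condition.
\end{lemma}

Finally, solutions of \eqref{sys} depend continuously on their data. If the
data converge in $W^{2,\infty}(\Om)$, then the solutions eventually exist, and
converge uniformly, on each compact subinterval of the existence interval of
the limit. Indeed, as long as they stay within distance $1$ of the limit, the
gradient, H\"older and Schauder estimates make them precompact, and uniqueness
identifies every accumulation point.

\section{The fully parabolic system for \texorpdfstring{$m>m_*$}{m>m*}: Global boundedness}\label{sec:bounded}

In this section the hypotheses of Theorem~\ref{thm:bounded} are in force. By
\eqref{equiv},
\begin{equation}\label{kd}
 k>1,\qquad d<2-\frac2k .
\end{equation}
The inequality $m\ge(n+3)/4$ means $d\le1$, and $m_*\ge(n+3)/4$ for $n\le9$.
Hence either $d\le1$ or the solution is radial. Constants may depend on the
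data, but not on time.

We begin with a pointwise bound for $u$ in terms of $v$. It comes from an
invariant region in the sense of \cite{CCS}; see \cite{Kuefner} for this
technique in cross-diffusion systems.

\begin{lemma}\label{lem:pointwise}
We have $u\le C(1+v)^{1/k}$ in $\Om\times(0,\Tmax)$.
\end{lemma}

\begin{proof}
Let $F(s)=\int_0^s\frac{D(\sigma)-1}{\sigma}\dd\sigma$. Since $D$ is increasing
and convex with $D(0)=1$, the function $F$ is increasing and convex. Put
$Z=F(u)-\chi v$. Then $u\nabla Z=(D(u)-1)\nabla u-\chi u\nabla v$, so that
\[
 u_t=\Delta u+\nabla\cdot(u\nabla Z)-u-uw+\varphi .
\]
Consequently,
\begin{align*}
 Z_t&=\Delta Z-F''(u)|\nabla u|^2+F'(u)\nabla\cdot(u\nabla Z)
       +F'(u)(\varphi-u-uw)+\chi v-\chi uw\\
 &\le D(u)\Delta Z+F'(u)\nabla u\cdot\nabla Z-Z+\bigl[F'(u)(\varphi_*-u)+F(u)\bigr].
\end{align*}
As $s\to\infty$, we have $sF'(s)\sim s^k$ and $F(s)\sim s^k/k$. Since $k>1$, the
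bracket is bounded above. Because $\partial_\nu Z=0$, the maximum principle
gives $Z\le C$, and the claim follows.
\end{proof}

Let $f=uw$ in $\Om\times(0,\Tmax)$, and extend $f$ by zero to
$\R^n\times(-\infty,\Tmax)$. For $z=(x,t)$ and $z'=(x',t')$, write
\[
 |z|=\max\{|x|,|t|^{1/2}\},\qquad Q_r(z)=\{z':|z-z'|<r,\ t'\le t\}.
\]
The potentials
\[
 I_j(z)=\int_{t-1}^t\int_{\R^n}|z-z'|^{j-n-2}f(z')\dd z',\qquad j\in\{1,2,4\},
\]
are continuous for $t<\Tmax$. As in \cite[Section~6]{BLL}, we use the
representations
\begin{align*}
 v(t)&=e^{t(\Delta-1)}v_0+\int_0^te^{(t-s)(\Delta-1)}f(s)\dd s,\\
 w(t)&=e^{t(\Delta-1)}(w_0+tv_0)+\int_0^t(t-s)e^{(t-s)(\Delta-1)}f(s)\dd s .
\end{align*}
By Lemmas~\ref{lem:mass} and~\ref{lem:kernel}, the initial data and the times
$s<t-1$ make bounded contributions, and we obtain
\begin{equation}\label{potentials}
 |\nabla v|\le C(1+I_1),\qquad v\le C(1+I_2),\qquad w\le C(1+I_4).
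\end{equation}
Lemma~\ref{lem:pointwise} then yields
\begin{equation}\label{f-ineq}
 0\le f\le C(1+I_2)^{1/k}(1+I_4)\qquad\text{in }\R^n\times(-\infty,\Tmax).
\end{equation}

The next lemma is an $\eps$-regularity statement for \eqref{f-ineq}. Its second
step is the classical device of weighting a supremum by the distance to the
boundary; for heat-potential methods for parabolic inequalities, compare
\cite{GT}. We measure the size of the solution at scale $\rho$ by
\[
 Y_\rho(z)=\rho^{4k-2}\int_{t-2}^t\int_{\R^n}(\rho+|z-z'|)^{2-n}f(z')\dd z'.
\]

\begin{lemma}\label{lem:eps}
There are $\eps_0,\rho_0,C>0$ with the following property. Let
$0<\rho\le\rho_0$ and $z_0=(x_0,t_0)$ with $t_0<\Tmax$ and
$Y_\rho(z_0)\le\eps_0$. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d\le1$;
\item $f$ is radial and $|x_0|\ge8\rho$;
\item $\int_{Q_\lambda(z)}f\le\eps_0\lambda^d$ for all $z\in Q_{3\rho}(z_0)$ and $0<\lambda\le\rho$.
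\end{enumerate}
Then $I_j\le C\rho^{j-2-4k}$ in $Q_\rho(z_0)$ for $j\in\{1,2,4\}$.
\end{lemma}

\begin{proof}
Let $\rho_0\le1/5$. The constants below do not depend on $\eps_0$ or $\rho$.
The bound on $Y_\rho(z_0)$ gives
\begin{equation}\label{big-cyl}
 \int_{Q_{5\rho}(z_0)}f\le C\eps_0\rho^d .
\end{equation}

\emph{Step 1.} We find $r\in[2\rho,3\rho]$ such that, with $h(z)=r-|z-z_0|$,
\begin{equation}\label{morrey}
 \int_{Q_\lambda(z)}f\le C\eps_0\lambda^d
 \qquad\text{whenever }z\in Q_r(z_0)\text{ and }\tfrac12h(z)\le\lambda\le\rho .
\end{equation}
In case (c), any $r$ will do.

In case (b), let $z=(x,t)\in Q_{3\rho}(z_0)$, so that $|x|\ge5\rho$. The sphere
of radius $|x|$ about the origin contains at least $c(\rho/\lambda)^{n-1}$ points
that are within distance $\rho$ of $x$ and at least $2\lambda$ apart. The
corresponding rotated copies of $Q_\lambda(z)$ are disjoint, lie in
$Q_{5\rho}(z_0)$, and carry the same integral of $f$. Thus
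$\int_{Q_\lambda(z)}f\le C\eps_0\rho^d(\lambda/\rho)^{n-1}\le C\eps_0\lambda^d$,
and again any $r$ will do.

In case (a), let $\mathfrak m$ be the image of the measure
$f\mathbf 1_{Q_{5\rho}(z_0)}\dd z'$ under the map $z'\mapsto|z'-z_0|$. By
\eqref{big-cyl} and the weak type $(1,1)$ inequality for the maximal function on
$\R$, there is $r\in[2\rho,3\rho]$ with
\[
 \mathfrak m([r-\lambda,r+\lambda])\le C\eps_0\rho^{d-1}\lambda\qquad\text{for all }\lambda>0 .
\]
For $z$ and $\lambda$ as in \eqref{morrey}, every $z'\in Q_\lambda(z)$ lies in
$Q_{5\rho}(z_0)$ and satisfies $\bigl||z'-z_0|-r\bigr|\le3\lambda$. Hence
$\int_{Q_\lambda(z)}f\le C\eps_0\rho^{d-1}\lambda\le C\eps_0\lambda^d$, because
$d\le1$.

\emph{Step 2.} For $t_0-r^2<t\le t_0$, let
\[
 S(t)=\sup\bigl\{(h^{4k}I_2+h^{4k-2}I_4)(z'):z'\in Q_r(z_0),\ t'\le t\bigr\}.
\]
This function is continuous and tends to $0$ as $t\searrow t_0-r^2$. Fix
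$z=(x,t)\in Q_r(z_0)$, write $h=h(z)\le3\rho$, and split the integral $I_j(z)$
into three parts.

On $Q_{h/2}(z)$ we have $h(z')\ge h/2$, so \eqref{f-ineq} gives
$f\le Ch^{-4k-2}(\rho+S(t))^{1+1/k}$ there. This part is therefore at most
$Ch^{j-2-4k}(\rho+S(t))^{1+1/k}$.

The region $h/2\le|z-z'|<\rho$ is covered by dyadic shells with outer radii
$\lambda=2^{-i}\rho>h/2$. By \eqref{morrey}, each shell contributes at most
$C\eps_0\lambda^{j-2-4k}$. Since $j-2-4k<0$, the sum is at most
$C\eps_0h^{j-2-4k}$.

If $|z-z'|\ge\rho$, then $\rho+|z_0-z'|\le5|z-z'|$. This part is thus at most
$C\rho^{j-2-4k}Y_\rho(z_0)\le C\eps_0h^{j-2-4k}$.

Altogether,
\begin{equation}\label{Ij}
 h(z)^{4k+2-j}I_j(z)\le C\bigl(\eps_0+(\rho+S(t))^{1+1/k}\bigr).
\end{equation}
In particular, $S\le C_1(\eps_0+(\rho+S)^{1+1/k})$ for some $C_1$. Choose
$\eta\in(0,1)$ with $C_1(2\eta)^{1+1/k}<\eta/2$, and then $\rho_0\le\eta$ and
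$\eps_0\le\eta/(2C_1)$. Then $S$ cannot take the value $\eta$, so $S<\eta$ by
continuity. Since $h\ge\rho$ in $Q_\rho(z_0)$, the lemma follows from \eqref{Ij}.
\end{proof}

For $\alpha\ge0$, we say that $(\mathrm H_\alpha)$ holds if there is $C>0$ with
\[
 \int_{t-\tau}^t\int_\Om f\le C\tau^\alpha\qquad\text{for all }t<\Tmax\text{ and }0<\tau\le2 .
\]
Lemma~\ref{lem:mass} gives $(\mathrm H_0)$. The limited supply of healthy cells
allows us to raise the exponent by the fixed amount
\[
 \alpha_0:=\frac14\left(\frac{n-4}{2k+1}-d\right),
\]
which is positive precisely because $m>m_*$.

\begin{proposition}\label{prop:improve}
If $0\le2\alpha\le d$ and $(\mathrm H_\alpha)$ holds, then
$(\mathrm H_{\alpha+\alpha_0})$ holds.
\end{proposition}

\begin{proof}
\emph{Step 1: Integrability.} Put $\delta=d-2\alpha\ge0$ and
$\beta=4+(4k+2)(\alpha+\alpha_0)$. By the definition of $\alpha_0$,
\[
 4<\beta<n-(2k+1)\delta\le n-2\delta .
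\]
From \eqref{kd} we get $n<4k+2-2/k\le2(4k-2)$. Hence
\[
 \beta<\frac{(4k-2)n}{4k-2+\delta}\le\frac{4kn}{4k+\delta}.
\]
Since $4k+\delta=n-2\alpha$, this means that
\[
 p:=\frac{\beta}{4k}<\frac n{n-2\alpha},\qquad
 q:=\frac{\beta}{4k-2}<\frac n{n-2-2\alpha}.
\]
We claim that
\begin{equation}\label{pq}
 \int_\Om v^p(\cdot,t)+\int_\Om I_4^q(\cdot,t)\le C\qquad(0\le t<\Tmax).
\end{equation}
By $(\mathrm H_\alpha)$ and a dyadic decomposition,
$\int_0^1s^{-a}\|f(\cdot,t-s)\|_{L^1}\dd s\le C$ if $a=0$ or $a<\alpha$. For
$p>1$, the $L^p$ norm of $x\mapsto|(x,s)|^{-n}$ is $Cs^{-a}$ with
$a=\frac n2(1-\frac1p)<\alpha$. For $q\ge1$, the $L^q$ norm of
$x\mapsto|(x,s)|^{2-n}$ on a bounded set is at most $Cs^{-a}$, where $a=0$ if
$q<\frac n{n-2}$, and $\frac12(n-2-\frac nq)<a<\alpha$ otherwise. Minkowski's
inequality and \eqref{potentials} give \eqref{pq} for such exponents. Smaller
exponents are covered by Lemma~\ref{lem:mass} and H\"older's inequality.

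\emph{Step 2: The exceptional set.} Fix $t_0\in(0,\Tmax)$ and a small $\rho>0$.
Let
\[
 E=\{x\in\Om:Y_\rho(x,t_0)>\eps_0\},
\]
and add the ball $B_{8\rho}$ to $E$ in the radial case. Let $E'$ be the set of
points of $\Om$ within distance $5\rho$ of $E$. We have
$Y_\rho(x',t_0)\ge6^{2-n}Y_\rho(x,t_0)$ for $|x-x'|\le5\rho$, and
$Y_\rho\le C\rho^{4k-2}(1+I_4)$. Chebyshev's inequality, \eqref{pq} and
$\beta<n$ therefore give
\begin{equation}\label{E-size}
 |E'|\le C\rho^\beta .
\end{equation}
Put $\tau=\rho^{4k+2}$ and $t_1=(t_0-\tau)_+$. By Lemma~\ref{lem:eps}\,(a) or
(b), \eqref{potentials} and Lemma~\ref{lem:pointwise},
\begin{equation}\label{good}
 u\le C\rho^{-4},\qquad|\nabla v|\le C\rho^{-4k-1}
 \qquad\text{in }(\Om\setminus E)\times(t_1,t_0].
\end{equation}

There is $\zeta\in C^2(\overline\Om;[0,1])$ with
\[
 \zeta=1\text{ near }E,\quad\zeta=0\text{ in }\Om\setminus E',\quad
 \partial_\nu\zeta=0,\quad\rho|\nabla\zeta|+\rho^2|\Delta\zeta|\le C .
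\]
To construct it, take a standard cutoff $\zeta_0$ on $\R^n$ that equals $1$
within distance $2\rho$ of $E$ and vanishes beyond distance $4\rho$. Let
$\delta_\Om$ be the distance to $\partial\Om$, and fix
$\ell\in C_c^\infty([0,1);[0,1])$ with $\ell(s)=s$ near $0$. Then
$\zeta(x)=\zeta_0\bigl(x-\rho\,\ell(\delta_\Om(x)/\rho)\nabla\delta_\Om(x)\bigr)$
is constant along normal lines near $\partial\Om$ and has the required
properties.

\emph{Step 3: The mass balance.} We test the $u$ equation with $\zeta$ and
obtain
\[
 \int_{t_1}^{t_0}\!\!\int_\Om\zeta uw\le\int_{E'}u(\cdot,t_1)
 +\int_{t_1}^{t_0}\!\!\int_\Om
 \Bigl(\frac{(1+u)^m}{m}\Delta\zeta+\chi u\nabla v\cdot\nabla\zeta\Bigr)
 +\varphi_*|\Om|\tau .
\]
Distinguishing the cases $v\le\rho^{-4k}$ and $v>\rho^{-4k}$ in
Lemma~\ref{lem:pointwise}, and using $p>1/k$, we find
$u\le C\rho^{-4}+C\rho^{\beta-4}v^p$. By \eqref{pq} and \eqref{E-size}, the
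first term on the right is at most $C\rho^{\beta-4}$. The derivatives of $\zeta$
vanish outside $E'\setminus E$. By \eqref{good}, the second term is at most
$C\tau\rho^{-4k-6}|E'|\le C\rho^{\beta-4}$. Finally, \eqref{good} and
Lemma~\ref{lem:mass} give
\[
 \int_{t_1}^{t_0}\!\!\int_\Om(1-\zeta)uw+\varphi_*|\Om|\tau
 \le C\rho^{-4}\tau\le C\rho^{\beta-4},
\]
because $\beta<n<4k+2$. Adding these estimates, we arrive at
\[
 \int_{t_0-\tau}^{t_0}\int_\Om f\le C\rho^{\beta-4}=C\tau^{\alpha+\alpha_0}
\]
for all small $\tau$. For the remaining $\tau\le2$, we use Lemma~\ref{lem:mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Starting from $(\mathrm H_0)$, finitely many applications of
Proposition~\ref{prop:improve} give $(\mathrm H_\alpha)$ for some $\alpha\ge0$
with $2\alpha>d$. Since $d<2$, we may assume that $\alpha<1$. A dyadic
decomposition in time then shows that, for all $z=(x,t)$ with $t<\Tmax$ and all
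$\lambda\le\rho\le1$,
\[
 Y_\rho(z)\le\rho^{4k-2}\int_0^2(\rho+\sqrt s)^{2-n}\|f(\cdot,t-s)\|_{L^1}\dd s
 \le C\rho^{2\alpha-d},
 \qquad\int_{Q_\lambda(z)}f\le C\rho^{2\alpha-d}\lambda^d .
\]
Thus Lemma~\ref{lem:eps}\,(c) applies at every point, with one fixed small
$\rho$. By \eqref{potentials} and Lemma~\ref{lem:pointwise}, the functions $u$,
$v$, $\nabla v$ and $w$ are bounded in $\Om\times(0,\Tmax)$, and
Lemma~\ref{lem:local} gives $\Tmax=\infty$.
\end{proof}

\section{The fully parabolic system for \texorpdfstring{$m<m_*$}{m<m*}: Finite-time blow-up}\label{sec:blowup}

In this section $n\ge5$ and $3/2<m<m_*$, so that $1/2<k<n/4$. We take $x_0=0$
and set
\begin{gather*}
 a=(a_1,a_2)=(2k,2k-1),\qquad V_*=\frac{(a_1a_2)^k}{k\chi},\qquad
 W_*=\frac{V_*}{a_2},\qquad b=\frac{4k-1}{32k^2},\\
 \omega(x)=\frac{b|x|^2}{\log(|x|^{-2})},\qquad\theta(x,t)=T-t+\omega(x).
\end{gather*}
The notation $X\asymp Y$ means that $X/Y$ lies between two positive constants.
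We prove Theorem~\ref{thm:blowup} in the following sharper form.

\begin{theorem}\label{thm:profile}
Let $\mu>0$. There is $r_0>0$ such that, for every sufficiently small $T>0$,
some initial data satisfying \eqref{data-ass} and $\int_\Om u_0=\mu$ generate a
solution with the following properties. It has $\Tmax=T$, it is bounded in
$(\Om\setminus B_{r_0})\times[0,T)$, and
\begin{equation}\label{profile}
 u\asymp\theta^{-2},\qquad v\asymp\theta^{-2k},\qquad w\asymp\theta^{1-2k}
\end{equation}
in $B_{r_0}\times[0,T)$. Moreover, $(T-t)^2u(0,t)\to a_1a_2$ as $t\nearrow T$.
If $\Om$ is a ball centred at $0$ and $\varphi$ is radial, the data can be taken
radial.
\end{theorem}

Let $g(s)=\int_1^s\frac{D(\sigma)}\sigma\dd\sigma$, let
$G:\R\to(0,\infty)$ be its inverse, and put
\[
 P=g(u)-\chi v,\qquad\kappa=\frac{u}{(k\chi v)^{1/k}} .
\]
Then \eqref{sys} can be written as
\begin{gather}
 u_t=\nabla\cdot(u\nabla P)-u-uw+\varphi,\label{u-P}\\
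 v_t-\Delta v+v=\kappa\,(k\chi v)^{1/k}w,\qquad w_t-\Delta w+w=v.\label{reduced}
\end{gather}
When $\kappa$ is close to $1$, the pair \eqref{reduced} is a perturbed
semilinear system. We treat it by the scheme developed for semilinear heat
equations in \cite{Bressan,BK,MZ}: a spectral analysis in similarity variables,
as in \cite{FK}, followed by a topological choice of the unstable modes. See
\cite{GNZ} for non-variational systems. The step specific to \eqref{sys} is
Proposition~\ref{prop:P}, which keeps $\kappa$ close to $1$ up to the blow-up
time. It is there that the exact value of $m_*$ enters.

\subsection{Initial data and trapped solutions}

We call a constant \emph{universal} if it depends only on $n$, $k$ and $\chi$.
The radius $r_0$ is chosen small in terms of universal constants, $\mu$ and
$\Om$. In particular, $B_{4r_0}\subset\Om$ and $\log(|x|^{-2})\ge8$ in
$B_{2r_0}$. Since $b\le1/8$, in this ball we have
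\begin{equation}\label{omega}
 \omega\le|x|^2,\qquad|\nabla\sqrt\omega|\le1,\qquad|\nabla^2\omega|\le C,
 \qquad0\le x\cdot\nabla\omega\le\tfrac94\omega .
\end{equation}
The time $T$ is chosen last, and all statements below are meant for sufficiently
small $T$. Constants that are not called universal may depend on $r_0$. No
constant depends on $T$, or on the parameters $\bar\xi$ and $t_1$ introduced
below.

We use the similarity variables
\[
 y=\frac x{\sqrt{T-t}},\qquad s=-\log(T-t),\qquad s_0=-\log T,\qquad
 \Psi=\Bigl(\frac{(T-t)^{a_1}v}{V_*},\frac{(T-t)^{a_2}w}{W_*}\Bigr).
\]
With $L=\Delta_y-\frac12y\cdot\nabla_y$, system \eqref{reduced} becomes
\begin{equation}\label{Psi}
\begin{aligned}
 \partial_s\Psi_1&=L\Psi_1+a_1\bigl(\kappa\Psi_1^{1/k}\Psi_2-\Psi_1\bigr)-e^{-s}\Psi_1,\\
 \partial_s\Psi_2&=L\Psi_2+a_2(\Psi_1-\Psi_2)-e^{-s}\Psi_2 .
\end{aligned}
\end{equation}
We also note that, for $|y|\le s$,
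\begin{equation}\label{omega-y}
 \frac{\omega}{T-t}=\frac{b|y|^2}{s-2\log|y|}
 =\frac{b|y|^2}s+O\Bigl(\frac{1+|y|^3}{s^2}\Bigr).
\end{equation}
For $\kappa=1$, and without the terms containing $e^{-s}$, the linearization of
\eqref{Psi} at $(1,1)$ is $L+A$, where
\[
 A=\begin{pmatrix}2-2k&2k\\2k-1&1-2k\end{pmatrix}.
\]
The matrix $A$ has the eigenvector $a$ with eigenvalue $1$, and the eigenvector
$(1,-1)$ with eigenvalue $2-4k<0$. We give $\R^2$ the scalar product that makes
these two vectors orthonormal, and write $\|\cdot\|$ for the norm of
$L^2(\R^n,\mathrm d\varrho;\R^2)$, where
$\mathrm d\varrho=(4\pi)^{-n/2}e^{-|y|^2/4}\dd y$. The operator $L+A$ is
self-adjoint in this space. Recall that $L$ has the eigenvalue $-j/2$ on the
Hermite polynomials of degree $j$. Put
\[
 h_0=1,\qquad h_j=y_j/\sqrt2\quad(1\le j\le n),\qquad
 H_B=y\cdot By-2\operatorname{tr}B
\]
for symmetric matrices $B$.

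Fix a radial $\eta\in C_c^\infty(B_{2r_0};[0,1])$ with $\eta=1$ in $B_{r_0}$.
We decompose $q:=\eta(2x)\bigl(\Psi-(1,1)\bigr)$ orthogonally as
\begin{equation}\label{decomp}
 q=a\sum_{j=0}^n\xi_j(s)h_j-aH_{B(s)}+q_- .
\end{equation}
The three terms belong to the positive, the zero and the negative spectrum of
$L+A$. The negative spectrum lies in $(-\infty,-\lambda_0]$, where
$\lambda_0=\min\{\frac12,4k-2\}$.

We now define the initial data. Choose $f_0,\dots,f_n\in C_c^\infty(B_1)$ with
$\int f_ih_j\dd\varrho=\delta_{ij}$ and $f_0$ radial. For $|x|<2r_0$ and
$y=x/\sqrt T$, let
\[
 \Psi_i^0=\Bigl(1+\frac{\omega(x)}T-\frac{2nb}{s_0}\Bigr)^{-a_i}
 +a_i\sum_{j=0}^nc_jf_j(y),\qquad i=1,2,
\]
and set
\[
 v_0=\eta V_*T^{-a_1}\Psi^0_1,\qquad w_0=\eta W_*T^{-a_2}\Psi_2^0,\qquad
 u_0=\eta\,G(\chi v_0)+(1-\eta)\bar u .
\]
Given $\bar\xi$ in the closed unit ball of $\R^{n+1}$, the numbers $c_j$ are
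determined by
\[
 \xi(s_0)=s_0^{-7/4}\bar\xi .
\]
They are affine in $\bar\xi$. When all $c_j$ vanish, \eqref{omega-y} shows that
$q(\cdot,s_0)$ differs from $-\frac b{s_0}a(|y|^2-2n)$ by
$O(s_0^{-2}(1+|y|^4))$. Hence $c_j=O(s_0^{-7/4})$, and
\begin{equation}\label{q-initial}
 q(y,s_0)=-\frac b{s_0}\,a\,(|y|^2-2n)+O\bigl(s_0^{-7/4}(1+|y|^4)\bigr).
\end{equation}
In $B_{2r_0}$ we have $G(\chi v_0)\le C\omega^{-2}$ with a universal $C$. Since
$n\ge5$, this gives $\int\eta G(\chi v_0)\le\mu/2$ for small $r_0$. We fix the
constant $\bar u>0$ by the condition $\int_\Om u_0=\mu$.

These data satisfy \eqref{data-ass} and depend continuously on $\bar\xi$. For
each $r>0$, they are bounded in $W^{2,\infty}(\Om\setminus B_r)$ uniformly in $T$
and $\bar\xi$. By construction and \eqref{omega}, at $t=0$ we have in $B_{r_0}$
\begin{equation}\label{data-bounds}
 P=0,\qquad|\nabla u_0|\le C\theta^{-5/2},\qquad
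 |\nabla^jv_0|\le C\theta^{-2k-j/2}\quad(j=1,2).
\end{equation}

Define $\Theta_1$ and $\Theta_2$ in $\overline{B_{r_0}}$ by
$v=V_*\Theta_1^{-a_1}$ and $w=W_*\Theta_2^{-a_2}$, and put $K=2nb+1$. Let
$0\le t_1<\min\{T,\Tmax\}$. We call the solution \emph{trapped} on $[0,t_1]$ if,
for all $t\le t_1$ and $i=1,2$,
\begin{gather}
 \Bigl(1-\frac Ks\Bigr)(T-t)+\frac\omega4\le\Theta_i\le
 \Bigl(1+\frac Ks\Bigr)(T-t)+2\omega\quad\text{in }\overline{B_{r_0}},\label{T1}\\
 |\kappa-1|\le\tfrac12\quad\text{in }\overline{B_{r_0}},\label{T2}\\
 |u-u_0|+|v-v_0|+|w-w_0|\le1\quad\text{in }\overline\Om\setminus B_{r_0},\label{T3}\\
 |\xi(s)|\le s^{-7/4}.\label{T4}
\end{gather}
A trapped solution satisfies \eqref{profile} in $B_{r_0}\times[0,t_1]$ with
universal constants, and we may assume that $u\ge1$ there. Since $k>1/2$, we have
$g(u)=u^k/k+O(u^{k-1/2})$. Wherever \eqref{profile} holds, it follows that
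\begin{equation}\label{P-kappa}
 |P|\le C_0\theta^{-2k},\qquad|\kappa-1|\le C_0\bigl(\theta^{2k}|P|+\theta\bigr)
\end{equation}
with a universal $C_0\ge1$. The initial data satisfy \eqref{profile} and $P=0$
in $B_{r_0}$. Hence \eqref{T2} holds at $t=0$, and so do the other three
conditions.

In the next two subsections, we consider a solution that is trapped on
$[0,t_1]$ and show that \eqref{T1}--\eqref{T3} are strict.

\subsection{The healthy cells stay close to equilibrium}

\begin{lemma}\label{lem:reg}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $r>0$, the gradients of $v$ and $w$ are bounded in
$(\Om\setminus B_r)\times[0,t_1]$. On this set,
$|u-u_0|+|v-v_0|+|w-w_0|\to0$ as $T\to0$, uniformly in $x$, $t$, $\bar\xi$ and $t_1$.
\item We have $|\nabla v|\le C\theta^{-2k-1/2}$ in $B_{r_0/2}\times[0,t_1]$.
\item There is a universal $\gamma\in(0,1)$ such that, for $|x|\le r_0/4$,
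$t\le t_1$, $\theta_1=\theta(x,t)$ and $|x'-x|\le\frac14\sqrt{\theta_1}$,
\[
 |P(x',t)-P(x,t)|\le C\theta_1^{-2k}\bigl(|x'-x|/\sqrt{\theta_1}\bigr)^\gamma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $r$ is small. The solution is bounded outside $B_{r/4}$,
uniformly in $T$. Lemma~\ref{lem:linear} bounds $\nabla v$ and $\nabla w$
outside $B_{r/2}$. It then bounds a H\"older norm of $(u,v,w)$ outside $B_r$, up
to $t=0$. Since $t_1<T$, the claim follows.

(ii) Let $|x|\le r_0/2$ and $\theta_1=\theta(x,t)$. By \eqref{omega}, the ball of
radius $\frac12\sqrt{\theta_1}$ about $x$ lies in $B_{r_0}$, and
$\theta\asymp\theta_1$ on this ball during the times $[(t-\theta_1)_+,t]$. The
function $\theta_1^{2k}v(x+\sqrt{\theta_1}\tilde x,t+\theta_1\tilde t)$ is
bounded and solves a heat equation with bounded right-hand side. We apply
Lemma~\ref{lem:linear}, using \eqref{data-bounds} if $t<\theta_1$.

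(iii) The function
$\tilde u=\theta_1^2u(x+\sqrt{\theta_1}\tilde x,t+\theta_1^{2k+1}\tilde t)$ solves
\[
 \tilde u_{\tilde t}=\nabla_{\tilde x}\cdot\bigl(\theta_1^{2k}D(u)\nabla_{\tilde x}\tilde u
 -\chi\tilde u\,\theta_1^{2k+1/2}\nabla v\bigr)+\theta_1^{2k+3}(\varphi-u-uw).
\]
For $|\tilde x|\le\frac12$ and $-1\le\tilde t\le0$, as far as the original time is
nonnegative, we have $\theta_1^{2k}D(u)\asymp1$ with universal constants. The
remaining terms are bounded by \eqref{profile} and (ii). By
Lemma~\ref{lem:linear} and \eqref{data-bounds}, $\tilde u(\cdot,0)$ is bounded in
$C^\gamma(B_{1/4})$ for a universal $\gamma$. Since $g'(u)\asymp\theta^{2-2k}$,
this and (ii) give (iii).
\end{proof}

\begin{proposition}\label{prop:P}
There is a universal $\sigma\in(0,1)$ such that
\[
 |P|\le\theta^{\sigma-2k}\quad\text{and}\quad|\kappa-1|\le2C_0\theta^\sigma
 \qquad\text{in }B_{r_0}\times[0,t_1].
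\]
\end{proposition}

\begin{proof}
By \eqref{P-kappa}, it suffices to prove the first inequality. Put
\[
 k_1=\max\{k,1\},\qquad d_1=\min\{n-4k_1,2\}>0,\qquad\Gamma=kd_1-2(k_1-1).
\]
We have $\Gamma>0$. This is clear if $k\le1$ or $d_1=2$. In the remaining case,
$\Gamma=kd-2(k-1)$, which is positive by \eqref{equiv} because $m<m_*$.

\emph{Step 1: A truncated relative entropy.} Let $\eps\in(0,1)$ be a small
number depending only on $n$ and $k$. For $0<r\le r_0/4$, let $\vartheta$ be the
value of $\omega$ on $\partial B_r$, and put $\ell=C_0\vartheta^{-2k}\ge1$. By
\eqref{P-kappa}, within $B_{r_0}$ we have
\begin{equation}\label{support}
 \{|P|>\ell\}\subset\{\theta<\vartheta\}\subset B_r .
\end{equation}
Thus a truncation at the level $\ell$ also localizes in space. Define
\[
 \psi(p)=\operatorname{sgn}(p)\bigl[(1+(|p|-\ell)_+)^\eps-1\bigr],\qquad
 \Xi=(1+(|P|-\ell)_+)^{\frac{1+\eps}2}-1 .
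\]
With constants independent of $\ell$,
\begin{equation}\label{psi}
 0\le\psi'\le1,\quad|\psi(P)|\le C\theta^{-2k\eps},\quad
 \psi'(P)|\nabla P|^2=c|\nabla\Xi|^2,\quad\int_0^P\psi(p)\dd p\asymp\Xi^2 .
\end{equation}
Let
\[
 \mathcal H(u,v)=\int_{G(\chi v)}^u\psi(g(z)-\chi v)\dd z
 =\int_0^P\psi(p)G'(p+\chi v)\dd p,\qquad X(t)=\int_{B_{r_0}}\mathcal H(u,v).
\]
Then $X(0)=0$, $\mathcal H_u=\psi(P)$ and $\mathcal H_v=-\chi J$, where
\[
 J=\int_0^P\psi'(p)G'(p+\chi v)\dd p .
\]
For $p$ between $0$ and $P$, the number $G(p+\chi v)$ lies between $G(\chi v)$
and $u$, so it is comparable to $\theta^{-2}$. Since $G'=G/D(G)$, at these points
$G'\asymp\theta^{2k-2}$ and $|G''|\le C\theta^{4k-2}$. Therefore
\begin{equation}\label{HJ}
\begin{gathered}
 \mathcal H\asymp\theta^{2k-2}\Xi^2,\qquad|J|\le C\theta^{2k-2}|\psi(P)|,\\
 |\nabla J|\le C\theta^{2k-2}\psi'(P)|\nabla P|+C\theta^{4k-2}|\psi(P)||\nabla v| .
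\end{gathered}
\end{equation}
By \eqref{u-P}, the $v$ equation and \eqref{support},
\[
 X'=-\int u\psi'(P)|\nabla P|^2+\int\psi(P)(\varphi-u-uw)
 +\chi\int\nabla J\cdot\nabla v-\chi\int J(uw-v),
\]
where all integrals are taken over $B_r$. From \eqref{profile}, \eqref{HJ},
Lemma~\ref{lem:reg}\,(ii) and Young's inequality, we obtain
\begin{align*}
 \chi|\nabla J||\nabla v|&\le\tfrac12u\psi'(P)|\nabla P|^2
   +C\theta^{-3}\bigl(\psi'(P)+|\psi(P)|\bigr),\\
 |\psi(P)(\varphi-u-uw)|+\chi|J(uw-v)|&\le C\bigl(\theta^{-2k-1}+\theta^{-3}\bigr)|\psi(P)| .
\end{align*}
In view of \eqref{psi}, this gives
\begin{equation}\label{X-ineq}
 X'+c\int_{B_r}\theta^{-2}|\nabla\Xi|^2\le C\int_{\{\theta<\vartheta\}}\theta^{-2k_1-1-2k\eps}\dd x .
\end{equation}

\emph{Step 2: Relaxation against consumption.} By \eqref{omega} and $n\ge5$,
\[
 \nabla\cdot(x\theta^{-2})=\theta^{-2}\Bigl(n-\frac{2x\cdot\nabla\omega}\theta\Bigr)\ge\frac12\theta^{-2}.
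\]
We multiply by $\Xi^2$, integrate by parts over $B_r$ and use the
Cauchy--Schwarz inequality. The result is
$\int\theta^{-2}\Xi^2\le16r^2\int\theta^{-2}|\nabla\Xi|^2$. By \eqref{support}
and \eqref{HJ}, it follows that
\begin{equation}\label{poincare}
 X\le C\tau\int_{B_r}\theta^{-2}|\nabla\Xi|^2,\qquad\tau:=\vartheta^{2k}r^2 .
\end{equation}
Next, $\theta$ differs from $T-t+|x|^2$ by at most a logarithmic factor, and
$T-t+|x|^2\le2r^2$ on $\{\theta<\vartheta\}$. On this set, therefore,
\[
 \theta^{-2k_1-1-2k\eps}\le C(T-t+|x|^2)^{-2k_1-1-3k\eps}
 \le Cr^{n-4k_1-d_1}(T-t+|x|^2)^{-\frac{n+2-d_1}2-3k\eps}.
\]
The last function is integrable over $\R^n$, because $d_1\le2$. Thus
\eqref{X-ineq} and \eqref{poincare} yield
\[
 X'+\frac c\tau X\le Cr^{n-4k_1-d_1}(T-t)^{\frac{d_1}2-1-3k\eps}.
\]
If $6k\eps<d_1$, the exponent of $T-t$ lies in $(-1,0)$. Since $T-t'\ge t-t'$,
we find
\[
 X(t)\le Cr^{n-4k_1-d_1}\int_0^te^{-c(t-t')/\tau}(t-t')^{\frac{d_1}2-1-3k\eps}\dd t'
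 \le Cr^{n-4k_1-6k\eps}\vartheta^{kd_1-6k^2\eps}.
\]
We have $r^2\le C\vartheta|\log\vartheta|$ and
$\frac{n-4k_1}2+kd_1=\frac{n-4}2+\Gamma$. Hence we can fix $\eps$ so small that
\begin{equation}\label{X-small}
 X(t)\le C\vartheta^{\frac{n-4}2+\frac\Gamma2}\qquad(0\le t\le t_1),
\end{equation}
with $C$ independent of $r$.

\emph{Step 3: The pointwise bound.} Fix $\eps_1\in(0,1)$ such that
$(1-\eps_1)(\frac{n-4}2+\frac\Gamma2)\ge\frac{n-4}2+\frac\Gamma4$. Consider a
point $(x,t)$ at which $\theta_1=\theta(x,t)$ is small, and apply Steps 1 and 2
with $\vartheta=\theta_1^{1-\eps_1}$. Put
$\delta=\theta_1^{2k}|P(x,t)|\le C_0$.

Suppose that $\delta\ge4C_0\theta_1^{2k\eps_1}$, that is, $|P(x,t)|\ge4\ell$. By
Lemma~\ref{lem:reg}\,(iii), on a ball of radius $c\delta^{1/\gamma}\sqrt{\theta_1}$
about $x$ we have $|P|\ge\frac12|P(x,t)|$. On this ball,
$|P|-\ell\ge\frac14\delta\theta_1^{-2k}\ge1$, and so
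$\Xi^2\ge c\delta\theta_1^{-2k}$. By \eqref{HJ} and \eqref{X-small},
\[
 c\,\delta^{1+n/\gamma}\theta_1^{\frac{n-4}2}\le X(t)\le C\theta_1^{\frac{n-4}2+\frac\Gamma4}.
\]
In either case, $\delta\le C\theta_1^{2\sigma}$ with the universal exponent
\[
 2\sigma=\min\Bigl\{1,\ 2k\eps_1,\ \frac{\Gamma}{4(1+n/\gamma)}\Bigr\}.
\]
Hence there is $\theta_*>0$, independent of $T$, such that
$\delta\le\theta_1^\sigma$ whenever $\theta_1\le\theta_*$.

If $\theta_1>\theta_*$ and $T<\theta_*/2$, then $x$ lies outside a fixed
neighbourhood of the origin. There $P\to0$ uniformly as $T\to0$, by
Lemma~\ref{lem:reg}\,(i) and $P(\cdot,0)=0$. This completes the proof.
\end{proof}

\subsection{The profile of \texorpdfstring{$v$ and $w$}{v and w}}

We first treat bounded values of $y$.

\begin{lemma}\label{lem:inner}
For every fixed $R\ge1$, we have
\begin{equation}\label{inner}
 \frac{\Theta_i}{T-t}=1+\frac bs(|y|^2-2n)+O(s^{-3/2})\qquad(|y|\le R,\ t\le t_1).
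\end{equation}
Moreover,
\begin{equation}\label{xi-ode}
 \xi_0'=\xi_0+O(s^{-2}),\qquad\xi_j'=\tfrac12\xi_j+O(s^{-2})\quad(1\le j\le n).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{T1}, $q$ is bounded and $|q|\le C(s^{-1}+\omega/(T-t))$. Using
\eqref{omega-y} for $|y|\le s$, and boundedness for $|y|>s$, we get
\begin{equation}\label{q-bound}
 |q|\le C(1+|y|^2)/s .
\end{equation}
By \eqref{Psi},
\[
 q_s=(L+A)q+N(q)+\mathcal E,\qquad
 N(q)=\Bigl(a_1\bigl[(1+q_1)^{1/k}(1+q_2)-1-\tfrac{q_1}k-q_2\bigr],\,0\Bigr),
\]
with an error term satisfying $|\mathcal E|\le Ce^{-\sigma s}(1+|y|^2)$. For
$|x|\le r_0/2$, this bound follows from Proposition~\ref{prop:P} and
$\theta\le e^{-s}(1+|y|^2)$. For $|x|\ge r_0/2$, the term $\mathcal E$ is bounded
by Lemma~\ref{lem:reg}\,(i), and $e^{-s}|y|^2\ge r_0^2/4$. Since $q$ is bounded
and $q_i\ge-1$,
\[
 N(q)=N_2(q)+O(|q|^3),\qquad N_2(q)=\bigl((\tfrac1k-1)q_1^2+2q_1q_2,\,0\bigr).
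\]
In particular,
\begin{equation}\label{forcing}
 |N(q)+\mathcal E|\le C(1+|y|^4)/s^2 .
\end{equation}
Projecting onto the positive spectrum gives \eqref{xi-ode}. Projecting onto the
negative spectrum and using \eqref{q-initial}, we obtain
\[
 \|q_-(s)\|\le Ce^{-\lambda_0(s-s_0)}s_0^{-7/4}
 +C\int_{s_0}^se^{-\lambda_0(s-s')}s'^{-2}\dd s'\le Cs^{-7/4}.
\]
Together with \eqref{T4} and \eqref{q-bound}, this yields
\begin{equation}\label{rest}
 \|q+aH_B\|\le Cs^{-7/4},\qquad|B|\le C/s .
\end{equation}

We turn to the zero mode. We have $N_2(a)=(4k^2,0)$, and the component of this
vector along $a$ is $4k^2/(4k-1)=1/(8b)$. The projection of $H_B^2$ onto the
Hermite polynomials of degree two is $8H_{B^2}$. To see this, diagonalize $B$ and
use
\[
 (y_j^2-2)^2=(y_j^4-12y_j^2+12)+8(y_j^2-2)+8 .
\]
By \eqref{q-bound} and \eqref{rest}, replacing $N(q)+\mathcal E$ by $N_2(aH_B)$
changes the projection onto the kernel of $L+A$ by $O(s^{-11/4})$. Thus
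\[
 B'=-B^2/b+O(s^{-11/4}).
\]
Write $B=\frac bs(I+M)$. Then
\[
 M'=-\frac{M+M^2}s+O(s^{-7/4}),\qquad|M(s_0)|\le Cs_0^{-3/4},
\]
where $|\cdot|$ is the Frobenius norm. At a time when $|M|=s^{-1/2}$, we would have
$|M|'\le-\frac34s^{-3/2}<(s^{-1/2})'$. Hence $|M|\le s^{-1/2}$ throughout.

It follows that $\hat q=q+\frac bsa(|y|^2-2n)$ satisfies
$\|\hat q\|\le Cs^{-3/2}$. For $|y|\le2R$, \eqref{forcing} and \eqref{q-initial}
give $\hat q_s=(L+A)\hat q+O(s^{-2})$ and $\hat q(\cdot,s_0)=O(s_0^{-7/4})$. In
the eigenbasis of $A$, these are two scalar parabolic equations. The local
maximum estimate \cite[Chapter~III, \S8]{LSU} on time intervals of length at most
$1$ gives $|\hat q|\le Cs^{-3/2}$ for $|y|\le R$. Since
$\Theta_i=(T-t)\Psi_i^{-1/a_i}$, this proves \eqref{inner}.
\end{proof}

For large $y$, we use the comparison principle. It applies to \eqref{reduced},
which is a cooperative system once $\kappa>0$ is regarded as a given
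coefficient.

\begin{lemma}\label{lem:outer}
There is a universal $R\ge1$ such that
\[
 T-t+\tfrac12\omega\le\Theta_i\le T-t+\tfrac32\omega
\]
in the region $\mathcal D=\{R\sqrt{T-t}\le|x|\le r_0,\ 0\le t\le t_1\}$.
\end{lemma}

\begin{proof}
Let $\Theta$ be a positive function, and insert the pair
$(V_*\Theta^{-a_1},W_*\Theta^{-a_2})$ into \eqref{reduced}. In the $i$-th
equation, the left side minus the right side is a positive multiple of
\[
 \mathcal R_i[\Theta]=-\Theta_t-\kappa_i+\Delta\Theta
 -(a_i+1)\frac{|\nabla\Theta|^2}\Theta+\frac\Theta{a_i},
 \qquad\kappa_1=\kappa,\quad\kappa_2=1 .
\]
We take
\[
 \Theta^\pm=T-t+\omega\pm\Bigl(\frac12-\frac{R\sqrt{T-t}}{4|x|}\Bigr)\omega .
\]
In $\mathcal D$ we have $R\sqrt{T-t}/|x|\le1$. Hence the parenthesis lies in
$[\frac14,\frac12]$, and
\[
 \pm(\Theta^\pm_t+1)=\frac{R|y|}8\frac\omega{|x|^2}\ge\frac{R^2}8\frac{\omega}{|x|^2},
 \qquad
 |\Delta\Theta^\pm|+(a_1+1)\frac{|\nabla\Theta^\pm|^2}{\Theta^\pm}\le C_1\frac\omega{|x|^2},
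\]
with a universal $C_1$ that does not depend on $R$. Moreover, $\theta\le2|x|^2$
in $\mathcal D$. By Proposition~\ref{prop:P},
\[
 |\kappa-1|+\frac{\Theta^\pm}{a_2}\le C|x|^{2\sigma}
 \le\frac{b}{\log(|x|^{-2})}=\frac\omega{|x|^2},
\]
provided that $r_0$ is smaller than a universal constant. Fix $R$ with
$R^2>8\max\{C_1+1,n\}$. Then
$\mathcal R_i[\Theta^+]\le0\le\mathcal R_i[\Theta^-]$, so $\Theta^+$ yields a
subsolution and $\Theta^-$ a supersolution.

It remains to check that $\Theta^-\le\Theta_i\le\Theta^+$ on the parabolic
boundary of $\mathcal D$. For this it suffices that
$|\Theta_i-\theta|\le\omega/4$ there.

On $|y|=R$, \eqref{inner} and \eqref{omega-y} give
$|\Theta_i-\theta|/\omega=2n/R^2+O(s^{-1/2})<1/4$. At $t=0$, we have
$|\Theta_i-\theta|=2nbT/s_0$ and $\omega\ge bR^2T/s_0$. On $|x|=r_0$,
Lemma~\ref{lem:reg}\,(i) shows that $\Theta_i-\theta\to0$ uniformly as $T\to0$.

The comparison principle now gives $\Theta^-\le\Theta_i\le\Theta^+$ in
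$\mathcal D$, which implies the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:profile}}

\begin{proof}
For a trapped solution, the inequalities \eqref{T1}--\eqref{T3} are strict. For
\eqref{T3} this follows from Lemma~\ref{lem:reg}\,(i), and for \eqref{T2} from
Proposition~\ref{prop:P}. For \eqref{T1}, we use Lemma~\ref{lem:outer} if
$|y|\ge R$. If $|y|\le R$, then \eqref{inner} and \eqref{omega-y} give
\[
 \Theta_i=\Bigl(1-\frac{2nb}s+O(s^{-3/2})\Bigr)(T-t)+\omega,
\]
which suffices because $K>2nb$.

Let $t^*(\bar\xi)$ be the supremum of all $t_1$ such that the solution with
parameter $\bar\xi$ is trapped on $[0,t_1]$. Suppose that $t^*(\bar\xi)<T$ for
every $\bar\xi$ in the closed unit ball. By \eqref{T1}--\eqref{T3}, the solution
is bounded up to the time $t^*$. Hence $\Tmax>t^*$, and the solution is trapped on
$[0,t^*]$. Since the first three conditions are strict, equality holds in
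\eqref{T4} at $t^*$.

At any time $t\le t^*$ at which equality holds in \eqref{T4}, \eqref{xi-ode}
gives
\[
 \frac{\mathrm d}{\mathrm ds}\bigl(s^{7/2}|\xi|^2\bigr)
 \ge s^{7/2}\bigl(|\xi|^2-Cs^{-2}|\xi|\bigr)=1-Cs^{-1/4}>0 .
\]
Thus \eqref{T4} is strict before $t^*$ and fails immediately after $t^*$. By
continuous dependence on the data, $t^*$ is a continuous function of $\bar\xi$.
Also, $t^*=0$ when $|\bar\xi|=1$. The map that assigns to $\bar\xi$ the value of
$s^{7/4}\xi(s)$ at the time $t^*(\bar\xi)$ is therefore a continuous retraction of
the closed unit ball onto its boundary. No such map exists.

Hence, for some $\bar\xi$, the solution is trapped on $[0,t_1]$ for every
$t_1<T$. It satisfies \eqref{profile} and \eqref{T3} for all $t<T$, so that
$\Tmax=T$. By Proposition~\ref{prop:P} and \eqref{inner},
\[
 (T-t)^2u(0,t)=\kappa(0,t)\bigl(k\chi V_*\Psi_1(0,s)\bigr)^{1/k}\longrightarrow a_1a_2
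 \qquad\text{as }t\nearrow T .
\]

In the radial setting, we use only the parameters
$\bar\xi=(\bar\xi_0,0,\dots,0)$ with $|\bar\xi_0|\le1$. Then $c_1=\dots=c_n=0$,
the solution is radial, and $\xi_1,\dots,\xi_n$ vanish identically. The same
argument applies, because $[-1,1]$ does not retract onto $\{-1,1\}$. This proves
Theorem~\ref{thm:profile}, and with it Theorem~\ref{thm:blowup}.
\end{proof}

\begin{remark}
By \eqref{profile}, the density $u$ stays bounded in $L^p(\Om)$ for every
$p<n/4$. No positive mass of healthy cells concentrates at the singular point,
which is why the mass-critical exponent $2-2/n$ is no obstacle to this kind of
blow-up.
\end{remark}

\end{document}
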